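\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{subcounter}[subsection]{$\!\!$}
\newenvironment{lemma*}{\begin{subcounter} {\bf Lemma.}}{\end{subcounter}}
\newenvironment{proposition*}{\begin{subcounter} {\bf Proposition.}}{\end{subcounter}}
\newenvironment{remark*}{\begin{subcounter} \rm {\bf Remark.}}{\end{subcounter}}
\newenvironment{notitle*}[1]{\begin{subcounter} {\bf #1.}\rm}{\end{subcounter}}
\newenvironment{proof}{{\flushleft \bf Proof~:}}{\hfill $\square$ \vspace{4mm}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Sub}{Submt}

\newcommand\Aff{\mathbb{A}}
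\newcommand\GG{\mathbb{G}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fp{\mathfrak{p}}

\begin{document}

\begin{center}
{\bf \Large Fixed point stacks under groups of multiplicative type:\\[1mm]
a proof by bounding degrees}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{14.5cm}
{\small {\bf Abstract.} We give a short proof of Romagny's theorems on
the algebraicity of fixed point stacks under groups of multiplicative
type, and on the associated functors of homomorphisms and of subgroups.
No representability criterion is used. We cover the functor of
homomorphisms by affine open subschemes, using one bilinear identity,
Krull's intersection theorem and Nakayama's lemma.}
\end{minipage}
\end{center}

\bigskip

Let $S$ be a scheme. Torus localization on a moduli stack takes place on
its stack of fixed points, so one needs the latter to be algebraic. To
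make an object into a fixed point is to give a certain homomorphism into
its stabilizer. The question is therefore one about functors of
homomorphisms, and its difficulty is that stabilizers are seldom flat.
In this note we give a new proof of the following result of Romagny
(\cite{Ro21}, Th.~1).

\begin{theorem} \label{th-1}
Let $G$ be an $S$-group scheme of multiplicative type and of finite
presentation. Suppose that $G$ acts on an algebraic $S$-stack $X$ whose
diagonal is affine and of finite presentation. Then $X^G\to X$ is
representable by schemes, separated and locally of finite presentation.
In particular the stack of fixed points $X^G$ is algebraic.
\end{theorem}

It is a consequence of item (2) of the next statement (\cite{Ro21},
Th.~2), of which we prove both items.

\begin{theorem} \label{th-2}
Let $H$ be an $S$-group scheme, affine and of finite presentation.
Let $Z$ be either

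\smallskip

\noindent {\rm (1)} the functor $\Sub(H)$ of subgroups of multiplicative
type of $H$, or

\smallskip

\noindent {\rm (2)} the functor of homomorphisms $\Hom(G,H)$, where $G$
is an $S$-group scheme of multiplicative type and of finite presentation.

\smallskip

\noindent Then $Z$ is a scheme, separated and locally of finite
presentation over $S$. A closed subscheme of $Z$ which is quasi-compact
over $S$ is affine over $S$.
\end{theorem}

Let us describe the earlier proofs. For smooth $H$, and for closed
subgroups of such groups, representability is due to Grothendieck
(\cite{SGA3}, Exp.~XI, \S~4). For general $H$, the proof of \cite{Ro21}
and of its expanded version \cite{Ro22} reduces to $G=\GG_m$ and embeds
$\Hom(\GG_m,H)$ in $\lim_n\Hom(\mu_{\ell^n},H)$ by the density theorem.
It then checks the eight axioms of Grothendieck's criterion for
unramified functors \cite{Mu65}, using the algebraization of formal
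homomorphisms and a descent theorem for schematically dominant maps.
Under other hypotheses on $X$ and $S$, the algebraicity of $X^G$ also
follows from theorems on mapping stacks (\cite{HLP23}, \cite{AHR26}),
which rest on Artin's criteria and Tannaka duality. Cotner's simplified
construction of Hom schemes \cite{Co23} takes the case of a torus as an
input.

Our proof works in coordinates. For diagonalizable $G$, a homomorphism
$G\to H\subset\Aff^r$ is a tuple $u$ of linear combinations of characters
satisfying a polynomial equation $u(gh)=P(u(g),u(h))$. The solutions of
degree at most $n$ form an affine scheme $E_n$. The equation says that
certain vectors of coefficients are pairwise orthogonal, and this forces
all the infinitesimal neighbourhoods of $E_n$ into a single $E_N$. By
Krull and Nakayama, $E_N$ then contains an open neighbourhood of $E_n$ in
the functor of all solutions. This argument, which is the core of the
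note, consists of Lemmas~\ref{lemma:square}, \ref{lemma:uniform}
and~\ref{lemma:open}. It treats all diagonalizable groups at once, yields
the affineness assertion at the same time, and uses none of the theorems
named in the previous paragraph.

Several ideas are borrowed. The last paragraph of the proof of
Lemma~\ref{lemma:uniform} is a form of Grothendieck's finiteness lemma
(\cite{SGA3}, Exp.~IX, Lemme~7.2), which is used in \cite{Ro21} as well.
Section~\ref{sec:fixed}, and the description of subgroups as embeddings
modulo automorphisms in Section~\ref{sec:sub}, follow \cite{Ro21}.
Exhausting a Hom functor by affine schemes is a standard device, see
\cite{FK18} and \cite{Co23}, Lemma~3.4. Ind-quasi-affine descent and
Chevalley's theorem are applied to Hom schemes in \cite{BCT22}, \S~2.1.
What seems to be new is the inclusion of Lemma~\ref{lemma:square}, and
its use to produce affine open charts directly.

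\tableofcontents

\section{From homomorphisms to fixed point stacks}
\label{sec:fixed}

We first recall why Theorem~\ref{th-2}(2) implies Theorem~\ref{th-1}.
By \cite{Ro05}, Prop.~2.5, an object of the stack $X^G$ over $T$ is an
object $x\in X(T)$ with isomorphisms $\alpha_g:gx_U\to x_U$, given for
all $U\to T$ and $g\in G(U)$, which are compatible with pullback and
satisfy $\alpha_{gh}=\alpha_g\circ g\alpha_h$. Morphisms are the
morphisms of $X$ that commute with the $\alpha_g$. Fix $x\in X(T)$ and
define a group functor on $T$-schemes by
\[
K(U)=\{(g,\alpha)\ ;\ g\in G(U),\ \alpha:gx_U\xrightarrow{\sim}x_U\},
\qquad (g,\alpha)(h,\beta)=(gh,\alpha\circ g\beta).
\]
The projection $K\to G_T$ is a base change of the diagonal of $X$, so $K$
is an affine $T$-group scheme of finite presentation. A family
$\{\alpha_g\}$ is the same as a homomorphism $G_T\to K$ splitting this
projection. Hence $X^G\times_XT$ is the fibre of
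\[
\Hom(G_T,K)\longrightarrow \Hom(G_T,G_T)
\]
over the section given by the identity of $G_T$. By
Theorem~\ref{th-2}(2), both terms are $T$-schemes, separated and locally
of finite presentation. The fibre is then such a scheme too, which proves
the assertion on $X^G\to X$. Finally, a stack which is representable over
an algebraic stack is algebraic (\cite{SP}, Tag~05UM).

\section{The functor of homomorphisms: reduction to an equation}
\label{sec:reductions}

Theorem~\ref{th-2} is Zariski local on $S$, so from now on $S=\Spec(R)$.
Inclusions between subschemes are always meant scheme-theoretically.

\begin{notitle*}{Property (A)} \label{property-A}
We say that a functor $Z$ on $S$-schemes has {\em property~{\rm (A)}} if
it is a scheme locally of finite presentation over $S$, and each
quasi-compact open subscheme of $Z$ is contained in an affine closed
subscheme of $Z$.

In this case the quasi-compact opens of $Z$ are quasi-affine. Any two
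points lie in such an open, so $Z$ is separated. Any quasi-compact closed
subscheme lies in such an open too, hence in an affine closed subscheme,
so it is affine. Thus (A) implies all the conclusions of
Theorem~\ref{th-2}. Property~(A) passes to closed subschemes of finite
presentation over $Z$ and to disjoint sums. It is also stable under base
change $R\to R'$, since a quasi-compact open of $Z_{R'}$ maps into a
quasi-compact open of $Z$.
\end{notitle*}

\begin{notitle*}{The functional equation}
Let $M$ be a finitely generated abelian group. For a ring $A$, the group
algebra $A[M]=\bigoplus_{m\in M}Az^m$ is the function ring of the
diagonalizable group $D(M)_A$, with comultiplication
$\Delta(z^m)=z^m\otimes z^m$. Let $P_1,\dots,P_r$ be arbitrary
polynomials over $R$ in the variables $x=(x_1,\dots,x_r)$ and
$y=(y_1,\dots,y_r)$. Let $E$ be the sheaf whose $T$-points are the
$T$-morphisms $u:D(M)_T\to\Aff^r_T$ such that $u(gh)=P(u(g),u(h))$ on
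$D(M)_T\times_TD(M)_T$. For an $R$-algebra $A$, a point of $E(A)$ is thus
a tuple $u=(u_1,\dots,u_r)\in A[M]^r$ such that
\begin{equation} \label{eq:functional}
\Delta(u_i)=P_i(u\otimes 1,1\otimes u)\qquad (1\le i\le r).
\end{equation}
\end{notitle*}

\begin{proposition*} \label{prop:E}
The functor $E$ has property {\rm (A)}.
\end{proposition*}

The proof is given in Sections~\ref{sec:degrees} and~\ref{sec:proof}.
Let us show here that it implies Theorem~\ref{th-2}(2).

\begin{notitle*}{The diagonalizable case} \label{split}
Write $H$ as the closed subscheme of some $\Aff^r_S$ defined by
polynomials $F_1,\dots,F_s$. Since $H\times_SH$ is closed in
$\Aff^{2r}_S$, the multiplication of $H$ is the restriction of a
polynomial map $P:\Aff^{2r}_S\to\Aff^r_S$. For this $P$, the functor
$\Hom(D(M),H)$ is the subfunctor of $E$ where all the coefficients of
$F_1(u),\dots,F_s(u)\in A[M]$ vanish. For a given $u\in E(A)$ these are
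finitely many equations. Hence $\Hom(D(M),H)$ has property~(A).
\end{notitle*}

\begin{notitle*}{\'Etale descent} \label{descent}
A group of multiplicative type and of finite type is \'etale locally of
the form $D(M)$ with $M$ finitely generated (\cite{SGA3}, Exp.~X,
Cor.~4.5). So after shrinking $S$ there is an \'etale surjection
$S'\to S$, with $S'$ affine, such that $G_{S'}\simeq D(M)_{S'}$. The
functor $Z=\Hom(G,H)$ is an \'etale sheaf, and $Z'=Z\times_SS'$ has
property~(A) by~\ref{split}.

Let $V\subset Z'$ be a quasi-compact open. Its image $W$ under the
\'etale map $Z'\to Z$ is an open subsheaf of $Z$. The open subscheme
$W\times_SS'$ of $Z'$ is the image of $V\times_ZZ'\simeq V\times_SS'$, so
it is quasi-compact, hence quasi-affine. Faithfully flat quasi-compact
descent is effective for quasi-affine schemes (\cite{SGA1}, Exp.~VIII,
Cor.~7.9), so $W$ is a scheme. These $W$ cover $Z$, which is therefore a
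scheme. The remaining assertions of Theorem~\ref{th-2}(2) hold over $S'$
and descend to $S$.
\end{notitle*}

\section{Degrees in infinitesimal neighbourhoods}
\label{sec:degrees}

The functor $E$ comes by base change from the subring of $R$ generated by
the coefficients of the $P_i$. To prove Proposition~\ref{prop:E} we may
therefore assume that $R$ is noetherian, and we do so in this section and
the next.

\begin{notitle*}{The ideals $I_n(u)$} \label{ideals}
Fix a finite set $\Sigma$ which generates $M$ as a monoid, and let $|m|$
be the least number of terms needed to write $m$ as a sum of elements of
$\Sigma$. Then $|m+m'|\le |m|+|m'|$, and the sets $\{|m|\le n\}$ are
finite. We write $c_m(f)$ for the coefficient of $z^m$ in $f\in A[M]$,
and say that $f$ has {\em degree $\le n$} if $c_m(f)=0$ for $|m|>n$. For
$u\in E(A)$ and $n\ge 0$, consider the ideal
\[
I_n(u)=\big(\,c_m(u_i)\ ;\ |m|>n,\ 1\le i\le r\,\big)\subset A.
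\]
These ideals are finitely generated, they decrease with $n$, and they are
zero for large $n$. If $u'$ is the image of $u$ under $A\to A'$, then
$I_n(u')=I_n(u)A'$. Hence the condition $I_n(u)=0$ defines a closed
subfunctor $E_n\subset E$, and every map from a quasi-compact scheme to
$E$ factors through some $E_n$. Moreover $E_n$ is an affine $R$-scheme of
finite type, because in degree $\le n$ the equation~\eqref{eq:functional}
is a system of polynomial equations in finitely many coefficients.
\end{notitle*}

\begin{notitle*}{Orthogonality relations}
Choose $d\ge 1$ such that each $P_i$ has total degree $\le d$ in $x$ and
total degree $\le d$ in $y$. Let $\Lambda\subset\mathbb{N}^r$ be the
finite set of exponents of total degree $\le d$, and write
$P_i=\sum_{\lambda,\mu\in\Lambda}p_{i\lambda\mu}\,x^\lambda y^\mu$. For
any $R$-algebra $A$, let $\beta_i$ be the bilinear form on $A^\Lambda$
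with matrix $(p_{i\lambda\mu})_{\lambda,\mu}$. To $u\in E(A)$ we attach
the vectors
\[
v_m=\big(c_m(u^\lambda)\big)_{\lambda\in\Lambda}\in A^\Lambda
\qquad (m\in M),
\]
where $u^\lambda=u_1^{\lambda_1}\cdots u_r^{\lambda_r}$. Comparing the
coefficients of $z^m\otimes z^{m'}$ in~\eqref{eq:functional} gives
\begin{equation} \label{eq:orth}
\beta_i(v_m,v_m)=c_m(u_i),\qquad\quad
\beta_i(v_m,v_{m'})=0\quad\mbox{for } m\ne m'.
\end{equation}
\end{notitle*}

\begin{lemma*} \label{lemma:square}
For all $n\ge 0$ and all $u\in E(A)$, we have $I_{dn}(u)\subset I_n(u)^2$.
\end{lemma*}

\begin{proof}
Modulo $I_n(u)$, the $u_i$ have degree $\le n$, so the $u^\lambda$ with
$\lambda\in\Lambda$ have degree $\le dn$. Thus for $|m|>dn$ the entries
of $v_m$ lie in $I_n(u)$, and $c_m(u_i)=\beta_i(v_m,v_m)$ lies in
$I_n(u)^2$.
\end{proof}

So the degree is bounded on each infinitesimal neighbourhood of $E_n$ in
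$E$. The second half of~\eqref{eq:orth} gives a bound which does not
depend on the order of the neighbourhood.

\begin{lemma*} \label{lemma:uniform}
For each $n\ge 0$ there is an integer $N\ge n$ such that
$I_N(u)\subset I_n(u)^k$ for all $k\ge 1$, all $R$-algebras $A$ and all
$u\in E(A)$.
\end{lemma*}

\begin{proof}
Let $Y_k\subset E$ be the closed subfunctor defined by $I_n(u)^k=0$. It
suffices to find $N\ge n$ such that $Y_k\subset E_N$ for all $k$, since
we can apply this inclusion to the reduction of $u$ modulo $I_n(u)^k$.

Iterating Lemma~\ref{lemma:square} gives
$I_{d^kn}(u)\subset I_n(u)^{2^k}\subset I_n(u)^k$, so
$Y_k\subset E_{d^kn}$. Hence $Y_k=\Spec(C_k)$ for an $R$-algebra $C_k$ of
finite type. Let $\fa_k\subset C_k$ be the ideal $I_n$ of the universal
point. By the definition of the $Y_k$, we have $C_j=C_k/\fa_k^j$ for
$j\le k$.

It follows that the ring $C=\lim_k C_k$ is noetherian. This is standard
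(\cite{EGA}, $0_{\rm I}$.7.2.7 and 7.2.8), and we recall the reason. Lift
to $C$ generators $\xi_1,\dots,\xi_p$ of the $R$-algebra $C_1$ and
generators $\eta_1,\dots,\eta_q$ of the ideal $\fa_2$. The kernel
$\fa_{k+1}^k$ of $C_{k+1}\to C_k$ is a $C_1$-module generated by the
monomials of degree $k$ in the $\eta_j$. By successive approximation, the
map
\[
R[s_1,\dots,s_p][[t_1,\dots,t_q]]\longrightarrow C,
\qquad s_j\mapsto\xi_j,\quad t_j\mapsto\eta_j
\]
is surjective.

The coefficients of the universal points of the $Y_k$ are compatible as
$k$ varies. They define elements $c_m(u_i)\in C$ and vectors
$v_m\in C^\Lambda$ satisfying~\eqref{eq:orth}. Since $C^\Lambda$ is a
noetherian module, there is $N\ge n$ such that every $v_m$ is a linear
combination of the $v_{m'}$ with $|m'|\le N$. If $|m|>N$, then
$\beta_i(v_m,v_{m'})=0$ for all these $m'$, and therefore
$c_m(u_i)=\beta_i(v_m,v_m)=0$. This says that $Y_k\subset E_N$ for
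all~$k$.
\end{proof}

\section{The functor of homomorphisms: affine charts}
\label{sec:proof}

We now pass from infinitesimal neighbourhoods to open ones. We use
Krull's intersection theorem in the following form: if $I$ is an ideal of
a noetherian ring, then $\bigcap_kI^k$ is annihilated by an element of
$1+I$ (\cite{Ma86}, Th.~8.9).

\begin{lemma*} \label{lemma:open}
For each $n\ge 0$, there is an open subfunctor $U_n\subset E$ which
contains $E_n$ and is an affine $R$-scheme of finite type.
\end{lemma*}

\begin{proof}
Take $N$ as in Lemma~\ref{lemma:uniform}. Write $E_{dN}=\Spec(B)$ and let
$w\in E(B)$ be the universal point. Since
$I_N(w)\subset\bigcap_kI_n(w)^k$, there is $a\in 1+I_n(w)$ with
$aI_N(w)=0$. The open subscheme $U_n=\Spec(B[1/a])$ of $E_{dN}$ then
satisfies
\[
E_n\subset U_n\subset E_N.
\]
We claim that $U_n$ is open in $E$. Let $u\in E(A)$. The pullback
$V=U_n\times_E\Spec(A)$ is an open subscheme of $\Spec(A/I_{dN}(u))$, and
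we must show that it is an open subscheme of $\Spec(A)$. Let $\fp$ be a
prime of $A$ lying in $V$. Because $U_n\subset E_N$, the ideal $I_N(u)$
maps to zero in the local ring $A_\fp/I_{dN}(u)_\fp$ of $V$. So
$I_N(u)\subset\fp$, and Lemma~\ref{lemma:square} gives
\[
I_N(u)_\fp=I_{dN}(u)_\fp\subset I_N(u)_\fp^2.
\]
As $I_N(u)$ is finitely generated, Nakayama's lemma shows that it is zero
on a neighbourhood of $\fp$ in $\Spec(A)$. The smaller ideal $I_{dN}(u)$
is zero there too. Thus $\Spec(A/I_{dN}(u))\to\Spec(A)$ is an isomorphism
near each point of $V$, which proves the claim.
\end{proof}

\begin{notitle*}{End of the proof}
The functor $E$ is a Zariski sheaf, and its open subfunctors $U_n$ cover
it because they contain the $E_n$. Hence $E$ is a scheme locally of
finite type over the noetherian ring $R$. By~\ref{ideals}, each
quasi-compact open of $E$ is contained in one of the affine closed
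subschemes $E_n$. This proves Proposition~\ref{prop:E}, and with it
Theorem~\ref{th-2}(2) and Theorem~\ref{th-1}.
\end{notitle*}

\begin{remark*}
Suppose that $H$ is a closed subgroup of a general linear group, and take
as coordinates the matrix entries and the inverse of the determinant.
Then we can take $d=1$, and Lemma~\ref{lemma:square} says that the ideals
$I_n(u)$ are idempotent. So $E_n$ itself is open and closed in $E$, and
$\Hom(D(M),H)$ is a disjoint sum of affine schemes. This conclusion fails
for general $H$ (\cite{SGA3}, Exp.~XI, Rem.~4.6), which explains why one
has to pass from $E_n$ to $U_n$.
\end{remark*}

\section{The functor of subgroups}
\label{sec:sub}

It remains to deduce item (1) of Theorem~\ref{th-2}. We show that
$\Sub(H)$ has property~(A).

\begin{notitle*}{Reduction to a fixed type}
The group scheme $H$ is defined over a finitely generated subring of $R$
(\cite{EGA}, IV$_3$.8.8.2), so we may assume that $R$ is noetherian. The
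type of a group of multiplicative type, that is the character group of
its geometric fibres, is locally constant on the base (\cite{SGA3},
Exp.~IX, Rem.~1.4.1). For a subgroup of $H_T$ it is finitely generated,
since the fibres are closed subgroups of groups of finite type. Thus
$\Sub(H)$ is the disjoint sum of the \'etale sheaves $\Sub_M(H)$ of
subgroups of type $M$, for $M$ finitely generated. We fix $M$, and it is
enough to treat $Q=\Sub_M(H)$.
\end{notitle*}

\begin{lemma*} \label{lemma:emb}
The subfunctor $\Emb\subset\Hom(D(M),H)$ of closed immersions is open and
closed. In particular it has property {\rm (A)}.
\end{lemma*}

\begin{proof}
Let $\Spec(A)$ be an affine open of $\Hom(D(M),H)$; the ring $A$ is
noetherian. Let $L\subset A[M]$ be the image of the function ring of
$H_A$ under the universal homomorphism, and let $J_m$ be the ideal
$c_m(L)$ of $A$. A base change $A\to A'$ replaces $J_m$ by $J_mA'$. For
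$f\in L$ we can write $\Delta(f)=\sum_j f'_j\otimes f''_j$ with
$f'_j,f''_j\in L$. Applying $c_m$ to the first factor gives
\[
c_m(f)\,z^m=\sum_j c_m(f'_j)\,f''_j.
\]
This shows that $L=\bigoplus_m J_mz^m$ and, on applying $c_m$ again, that
$J_m=J_m^2$. So $J_m$ is generated by an idempotent. The subalgebra $L$
equals $A[M]$ if and only if $J_m=A$ for all $m$ in the finite generating
set $\Sigma$, and this condition is open and closed.
\end{proof}

In particular, a homomorphism $D(M)_T\to H_T$ is a closed immersion as
soon as its fibres are, for instance if it is a monomorphism. So it makes
no difference whether subgroups of multiplicative type are required to be
closed.

\begin{notitle*}{The quotient is a separated algebraic space}
Taking images defines a map $\pi:\Emb\to Q$, whose fibre over $K\in Q(T)$
is $\Isom(D(M)_T,K)$. As recalled in~\ref{descent}, $K$ is \'etale
locally isomorphic to $D(M)_T$. Also $\Aut(D(M))$ is the constant group
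scheme defined by $\Gamma=\Aut(M)^{\rm op}$ (\cite{SGA3}, Exp.~VIII,
Cor.~1.5). Hence $\pi$ is a $\Gamma$-torsor for the \'etale topology. So
$Q$ is the quotient of the scheme $\Emb$ by an \'etale equivalence
relation. It is thus an algebraic space (\cite{SP}, Tag~02WW), locally of
finite type over $R$.

For $K,K'\in Q(T)$, the condition $K\subset K'$ is represented by a
closed subscheme of $T$. Indeed, working \'etale locally we may assume
that $T=\Spec(A)$ and $K=\Spec(A[M])$. The condition is then the
vanishing of all coefficients of the restrictions to $K$ of the equations
of $K'$. By symmetry the condition $K=K'$ is closed as well, so $Q$ is
separated.
\end{notitle*}

\begin{notitle*}{The quotient has property (A)}
We use Chevalley's theorem: a noetherian separated algebraic space which
receives a finite surjective map from an affine scheme is an affine
scheme (\cite{Kn71}, III.4.1, or \cite{SP}, Tag~07VP).

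Let $W\subset Q$ be a quasi-compact open subspace. As $\pi$ is \'etale
and surjective, $W=\pi(V)$ for some quasi-compact open $V\subset\Emb$. By
Lemma~\ref{lemma:emb}, $V$ is contained in an affine closed subscheme
$Y\subset\Emb$. We claim that $Y\to Q$ is finite. It is enough to check
this after base change to the affine opens $T$ of $\Emb$, which form an
\'etale cover of $Q$. Since $Q$ is separated, $Y\times_QT$ is closed in
$Y\times_ST$, hence quasi-compact. It is also closed in
$\Emb\times_QT=\coprod_{\Gamma}T$. So it is a closed subscheme of
finitely many copies of $T$, and the claim follows.

Let $Y'\subset Q$ be the schematic image of $Y$. The map $Y\to Y'$ is
finite and surjective. So $Y'$ is quasi-compact, hence noetherian, and it
is an affine scheme by Chevalley's theorem. Moreover $W\subset Y'$,
because $V\to W$ is an \'etale cover and $V\to Q$ factors through $Y'$.
Thus every quasi-compact open of $Q$ is contained in an affine closed
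subscheme. In particular these opens are schemes, so $Q$ is a scheme, and
it has property~(A). This completes the proof of Theorem~\ref{th-2}.
\end{notitle*}

\end{document}
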